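# Satisfiability and Synthesis for Synchronized CTL

Claude

*Autonomous unpublished manuscript*

## Abstract

*Synchronized Computation-Tree Logic* (CTL+Sync) adds to CTL two operators, $UA$ and $UE$, that compare different paths at the same time step. It expresses non-regular properties of trees, and yet its model-checking problem is decidable, both over finite structures and over One-Counter Automata (OCAs). We study its satisfiability and synthesis problems.

We show that satisfiability is undecidable: it is $\Sigma^0_1$-complete over finite structures and over OCAs, and $\Sigma^1_1$-complete over finitely branching structures. Our main result is that it becomes decidable, and Tower-complete, for the fragment CTL+UA, even if positive occurrences of $UE$ are allowed. In this fragment, every formula with a finitely branching model has a finite one. Synthesis is undecidable for CTL+UA, but Tower-complete when $UA$ occurs positively. The upper bounds rest on a regularity theorem for alternating automata whose players set unbounded deadlines.

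## 1 Introduction

A specification logic has three main uses. Model checking asks whether a given system satisfies a formula, satisfiability asks whether any system does, and synthesis asks for a system that does so while reacting to inputs. For CTL and CTL\*, all three are decidable [5, 13]. These logics, however, cannot relate what different computations do at the same time.

Adding this ability usually costs decidability. MSO on trees with an equal-level predicate is undecidable [20], and satisfiability of hyperlogics is highly undecidable [6]. Synchronous team CTL has a decidable satisfiability problem, but there the problem reduces to singleton teams, in which nothing is synchronized [11].

Chatterjee and Doyen [3] found a milder extension, CTL+Sync, by exchanging the path and time quantifiers of CTL. The formula $\varphi\,UA\,\psi$ asks for one time $k$ at which all paths satisfy $\psi$, having satisfied $\varphi$ before. The formula $\varphi\,UE\,\psi$ asks for a time $k$ such that, at each earlier time, some path satisfies $\varphi$ and goes on to satisfy $\psi$ at time $k$. They showed that model checking over finite structures is in $\mathsf P^{\mathsf{NP}^{\mathsf{NP}}}$. Almagor, Assa and Boker [1] extended decidability to OCAs, and gave an elementary algorithm for the fragment CTL+UA, which omits $UE$. To our knowledge, neither satisfiability nor synthesis has been settled for the logic or for this fragment.

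In this work we determine where decidability ends for both problems.

| Logic | Satisfiability | Satisfiability by a finite structure, or by an OCA | Synthesis |
|---|---|---|---|
| CTL+UA, with $UA$ positive | Tower-complete | Tower-complete | Tower-complete |
| CTL+UA, or CTL+Sync with $UE$ positive | Tower-complete | Tower-complete | undecidable |
| CTL+Sync | $\Sigma^1_1$-hard | $\Sigma^0_1$-complete | undecidable |

The first and last columns also hold with CTL\* in place of CTL. Thus CTL\*+UA is an extension of CTL\* that is closed under negation, expresses synchronization, and has a decidable satisfiability problem.

The techniques of [3] and [1] both start from the system. The former follows its powerset construction, and the latter extracts periods from its cycles. In our setting there is no system to start from, and nothing bounds the time at which the paths synchronize. We instead let two players build the model, in the tradition of satisfiability games [7], and let them name future times as *deadlines*. If $\varphi\,UA\,\psi$ is already due at some level below a node, the descendants of that node can reuse this level. Hence boundedly many deadlines matter at any moment.

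We prove that such games recognize only $\omega$-regular languages (Section 3). The proof removes one deadline at a time, much as nested pebbles are removed from automata [8], by a subset construction for a blind player [16]. Next, we show that negated $UE$ simulates counter machines (Section 4). We then turn to our main result, the decidability of CTL+UA (Section 5), and to synthesis (Section 6).

## 2 Preliminaries

We write $[a..b]$ and $[a..b)$ for intervals of integers. Let $\mathrm{tow}(0,n)=n$, $\mathrm{tow}(h+1,n)=2^{\mathrm{tow}(h,n)}$ and $\mathrm{tow}(h)=\mathrm{tow}(h,1)$. The class Tower consists of the problems decidable in time, or equivalently space, $\mathrm{tow}(g(n))$ for an elementary $g$. Completeness for it is under elementary reductions [17].

**Kripke structures.** A Kripke structure is a possibly infinite directed graph with an initial state, whose states are labelled by sets of propositions. Every state has a successor and is reachable from the initial state. Its unfolding is its *computation tree*, whose root is at level 0.

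An OCA is a finite automaton with a non-negative counter that can be incremented, decremented and tested for zero. Its reachable configurations form a finitely branching Kripke structure, and every finite structure arises in this way.

**CTL+Sync.** The formulas are
$$\varphi::=\mathtt{true}\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid EX\varphi\mid E\varphi U\varphi\mid A\varphi U\varphi\mid\varphi\,UA\,\varphi\mid\varphi\,UE\,\varphi .$$
The CTL operators and their abbreviations have the usual meaning. The *Sync operators* are defined as follows.

- $s\models\varphi\,UA\,\psi$ if there is $k\ge0$, called a *witness*, such that every path $\pi$ from $s$ has $\pi[k]\models\psi$ and $\pi[j]\models\varphi$ for all $j<k$.
- $s\models\varphi\,UE\,\psi$ if $s\models\psi$, or there is $k\ge1$ such that for every $j<k$ some path $\pi$ from $s$ has $\pi[j]\models\varphi$ and $\pi[k]\models\psi$.

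For $UE$ we spell out the intended meaning of the case $k=0$, which is vacuous in the literal definition of [1, 3]. Both operators are monotone and invariant under bisimulation. Note that $\neg(\mathtt{true}\,UA\,\neg\psi)$ says that every level contains a $\psi$-node.

An occurrence of a subformula is *positive* if it lies under an even number of negations. CTL+Sync$^+$ is the fragment in which $UE$ occurs only positively. It contains CTL+UA, in which $UE$ does not occur. CTL+UA$^+$ further requires $UA$ to occur only positively. The starred variants add the Sync operators to the state formulas of CTL\*.

**Games.** Our games are played by Prover and Refuter. A player who cannot move loses. In a parity game, Prover wins an infinite play if the largest priority seen infinitely often is even. Parity games on arbitrary graphs are positionally determined [21].

## 3 Deadlines and Regularity

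To build a model of $\varphi\,UA\,\psi$, one names a future level and then honours this choice on every path. In this section we study such choices apart from the logic.

### 3.1 Deadline Automata

Deadlines are kept on a stack, and each has a *tag* in $\{0,1,2\}$. The tags let stale deadlines be removed from the middle of the stack, by a rule that depends on the tags alone.

A *shape* is a word over $\{0,1,2\}$. A letter $s\ne0$ is *covered* if it is followed, with no $0$ in between, by a letter $t$ with $1\le t\le s$. Let $\mathrm{red}(w)$ be the result of deleting all covered letters of $w$, and call $w$ *reduced* if $\mathrm{red}(w)=w$. In a reduced shape, each block of nonzero letters is strictly increasing. This gives two facts.

- **(F1)** A reduced shape with at most $m$ zeros has length at most $3m+2$.
- **(F2)** $\mathrm{red}(wt)$ is obtained from $\mathrm{red}(w)$ by deleting a suffix and appending $t$. The suffix is empty if $t=0$. Otherwise it consists of the letters $s\ge t$ after the last $0$.

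A *deadline automaton* $\mathcal D$ has finitely many states, each with a priority and a reduced shape. The initial state has the empty shape. The *height* of $\mathcal D$ is the maximal length of a shape.

On an infinite input word $\beta$, the automaton defines a parity game. A position $(n,q,\bar d)$ consists of a time $n$, a state $q$, and one deadline $d_i>n$ for each letter of the shape of $q$. There are four kinds of states.

- A *choice state* belongs to a player, who picks one of its successors. These have the same shape as $q$.
- A *push state* belongs to a player and has one successor, whose shape has an additional last letter. The player appends any deadline $d>n$.
- A *pop state* has one successor, whose shape lacks the last letter. The last deadline is removed.
- A *tick state* advances the time to $n+1$. The deadlines indexed by $E=\{i\mid d_i=n+1\}$ *expire* and are removed. Then the deadlines whose tags have become covered are removed too. The new state, $\mathrm{next}(q,\beta(n),E)$, has the resulting shape.

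Every cycle of states must contain a tick state. The word $\beta$ is *accepted* if Prover wins from time 0 and the initial state.

### 3.2 Regularity

**Theorem 1.** *The language of a deadline automaton $\mathcal D$ of height $H$ is $\omega$-regular. A nondeterministic Büchi automaton for it can be computed in time $\mathrm{tow}(O(H+1),|\mathcal D|)$.*

At height 0 there are no pushes or pops. Contracting the moves between ticks, while keeping their largest priority, gives an ordinary alternating parity word automaton. This has an equivalent Büchi automaton of exponential size [15]. So Theorem 1 follows by iterating the next lemma.

**Lemma 2.** *For a deadline automaton $\mathcal D$ of height $H\ge1$, one can compute in exponential time an equivalent deadline automaton $\mathcal D'$ of height at most $H-1$.*

*Proof.* Call a state *top* if its shape has length $H$. A *phase* is a maximal stretch of a play spent in top states. It is started by a push of one player, its *owner*; the other player is the *opponent*. It ends with a pop or with a tick in which $E\neq\emptyset$, unless a player gets stuck first. In particular, it ends no later than the pushed deadline. The position that follows it is its *exit*.

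We first let top states remember the largest priority of the current phase, and route each exit through a new state with this priority. We also add 2 to all priorities. As phases are finite, the winner of an infinite play is now determined by its non-top states, whose priorities are at least 2.

*Construction.* The automaton $\mathcal D'$ keeps the non-top states. A push that leads to a top state $q$ is replaced by entering a gadget. The gadget keeps only the lower $H-1$ deadlines, and stores a set $R$ of states, initially $\{q\}$. At time $n$ it proceeds as follows.

1. The owner picks successors for the owner's top choice states. Let $R^*$ be the set of states reachable from $R$ by these picks and by arbitrary choice moves of the opponent. The picks are legal only if the owner is not stuck at any state of $R^*$.
2. The opponent either selects a pop state in $R^*$, and the play leaves to its successor, or *waits*. Waiting is allowed only if $R^*$ contains a tick state.
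3. The owner declares whether the missing deadline is $n+1$, and a tick is made. Let $E$ be the set of expired indices, together with $H$ if the owner so declared. Replace $R$ by the set of states $\mathrm{next}(t,\beta(n),E)$, for tick states $t\in R^*$.
4. If $E=\emptyset$, return to step 1. Otherwise, the states of $R$ share a shape of length less than $H$. If $H\notin E$, perform the pops and the push given by (F2), with the owner now choosing the missing deadline. Finally, the opponent selects a state of $R$, and the play leaves to it.

Gadget states have priority 1 if the owner is Prover, and 0 otherwise. So the owner loses by staying in the gadget forever. The construction is exponential, and its height is at most $H-1$. A passage through the gadget without a tick corresponds to a path of $\mathcal D$ without a tick, so every cycle still contains a tick.

*Correctness.* By determinacy, it suffices to show that if a player $Z$ has a winning strategy $\sigma$ in $\mathcal D'$ on $\beta$, then $Z$ wins in $\mathcal D$. Outside phases, $Z$ copies a play of $\mathcal D'$ that is consistent with $\sigma$. When a phase is about to start, let $W$ be the set of positions at which $\sigma$-consistent continuations of that play leave the gadget.

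We claim that $Z$ can force the phase to exit in $W$, or to end with the other player stuck. Given the claim, $Z$ extends the play of $\mathcal D'$ to the same exit. The two plays then visit the same sequence of original non-top states, so $Z$ wins.

Suppose first that $Z$ is the owner. Run $\sigma$ against an opponent who waits whenever allowed. As $\sigma$ is winning, after finitely many ticks this run reaches one of two situations.

- It reaches step 2 at some time $n$ with no tick state in $R^*$. We set $d=n+1$.
- It reaches step 4 with $E\ne\emptyset$. We let $d$ be the time that $\sigma$ declared, or the value that it pushed.

In $\mathcal D$, player $Z$ pushes $d$, and at each time uses the picks that the run made at that time. The value $d$ agrees with all declarations in the run, so by induction the phase stays within the corresponding sets $R^*$. An exit by a pop is obtained in $\mathcal D'$ by selecting that pop in step 2. An exit by the last tick is obtained by a selection in step 4. Hence every exit lies in $W$.

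Suppose now that $Z$ is the opponent, and that the owner has pushed $d$. The rest of the phase is a game of bounded duration on pairs of a time and a state. If the claim fails, the owner has a positional strategy in this game that is never stuck and avoids $W$. Let the owner play against $\sigma$ in the gadget by picking according to this strategy, declaring truthfully, and pushing $d$ if asked. Every state in every set $R$ and $R^*$ is then reachable in $\mathcal D$ under this strategy. Since $\sigma$ is never stuck, the gadget is left by time $d$. The position at which it is left lies in $W$, and is also an exit that the owner's strategy allows. This is a contradiction. ∎

## 4 Undecidability of CTL+Sync via Counter Machines

**Theorem 3.** *Satisfiability of CTL+Sync is $\Sigma^1_1$-hard. It is $\Sigma^1_1$-complete over finitely branching structures, and $\Sigma^0_1$-complete over finite structures and over OCAs.*

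In particular, the valid formulas over any of these classes are not recursively enumerable. The proof uses the following reading of negated $UE$. The formula $\neg((\neg h)\,UE\,g)$ holds at the root of a tree iff the root does not satisfy $g$ and

> $(\ast)$ for every level $k\ge1$ there is a level $j<k$ at which the ancestors of all $g$-nodes of level $k$ satisfy $h$.

We store a number in the levels at which a path satisfies $h$. Then $(\ast)$ compares the numbers stored by different paths.

*Proof.* Consider a nondeterministic two-counter machine. A transition $\tau$ has a source and a target state. For each counter $c\in\{1,2\}$, it has a test ($=0$ or $>0$) and an update in $\{-1,0,1\}$, which is not $-1$ under the test $=0$. It is $\Sigma^1_1$-hard to decide whether some run, from the initial state and zero counters, visits a designated state infinitely often [2]. We call such a run *recurring*.

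A *situation* is a triple $(\tau,\rho_1,\rho_2)$, where the $\rho_c\in\mathbb Z_3$ stand for the counters modulo 3, or one of two dummies $\bot_0,\bot_1$. We number the situations $1,\dots,N$. Situations follow one another as expected:

- $\bot_1$ follows $\bot_0$.
- Triples with the initial state as source and $\rho_1=\rho_2=0$ follow $\bot_1$.
- A triple follows $(\tau,\rho_1,\rho_2)$ if its source is the target of $\tau$ and its residues are updated by $\tau$.

**The formula.** Every node of the computation tree is a *spine* node, a *token* or a *probe*. Spine nodes and tokens are *main* nodes, and carry one situation each. A probe carries one pair in $[1..N]\times[1..N+2]$. The following conditions are expressible in CTL.

1. The root is a spine node with situation $\bot_0$. A spine node has a spine child and a token child. A token has a token child and no spine child. The situation of a main child follows that of its parent. The proposition $\mathit{early}$ holds exactly at main nodes with a dummy situation.
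2. A main node with situation $a$ has a probe child $(a,1)$. All children of a probe $(a,t)$ are probes $(a,\min(t+1,N+2))$. The proposition $\mathit{hole}$ holds exactly at probes with $t=a$, and $\mathit{end}$ exactly at probes with $t=N+1$.
3. The *value* of a main node is the level of the last spine node on the path to it. Each main node records its value modulo 3, and whether its value is 0. The proposition $\mathit{young}$ holds exactly at tokens whose parent or grandparent is a spine node. So tokens of value $v$ are young exactly at levels $v+1$ and $v+2$.
4. The proposition $\mathit{act}_c$ may hold only at a token whose situation is a triple $(\tau,\rho_1,\rho_2)$, and whose value is $\rho_c$ modulo 3 and passes the test of $\tau$ on $c$. The proposition $\mathit{prev}_c$ holds exactly at the token children of $\mathit{act}_c$-nodes.
5. Every infinite path of spine nodes sees the designated state as a source infinitely often.

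We add, for $c\in\{1,2\}$, the conjuncts

- **(S1)** $\neg((\neg\mathit{hole})\,UE\,\mathit{end})$,
- **(S2)** $\neg(\mathtt{true}\,UA\,\neg(\mathit{early}\vee\mathit{act}_c))$,
- **(S3)** $\neg((\neg\mathit{young})\,UE\,(\mathit{act}_c\vee\mathit{prev}_c))$.

**From a model to a run.** Suppose that two main nodes at level $n$ have situations $a$ and $a'$. Their probes reach $\mathit{end}$ at level $n+N+1$, along paths whose only holes are at levels $n+a$ and $n+a'$. By (S1) and $(\ast)$, we get $a=a'$. So each level has a single situation.

The levels $n\ge2$ thus give consecutive transitions $\tau_2,\tau_3,\dots$, which visit the designated state infinitely often. Let $v_c(n)$ be the sum of the updates to $c$ in $\tau_2,\dots,\tau_{n-1}$. By (S2), every level $n\ge2$ has an $\mathit{act}_c$-token. We show by induction that all of these have value $v_c(n)$.

At level 2 the only possible values are 0 and 1, and the residue forces 0. For the step, an $\mathit{act}_c$-token at level $n$ has a $\mathit{prev}_c$-child of value $v=v_c(n)$. Let $v'$ be the value of an $\mathit{act}_c$-token at level $n+1$. By (S3) and $(\ast)$, the sets $\{v+1,v+2\}$ and $\{v'+1,v'+2\}$ intersect, so $|v'-v|\le1$. As $v'\equiv v_c(n+1)\pmod 3$, we get $v'=v_c(n+1)$.

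By condition 4, all tests are now passed, and we have a recurring run.

**From a run to a model.** Take the tree that has exactly the children required by conditions 1 and 2, and write the run on levels $2,3,\dots$. At level $n\geq2$, let $\mathit{act}_c$ hold only at the token of value $v_c(n)$. This token exists since $v_c(n)\le n-2$.

Conditions 1–5 and (S2) are clear. All probes that end at a given level have their hole at the same level, which gives (S1). For (S3) at level $k\ge3$, take $j=\max(v_c(k-1),v_c(k))+1$, which is less than $k$. For $k=2$ take $j=1$, and for $k=1$ there is nothing to check. The tree is finitely branching, so both $\Sigma^1_1$ lower bounds follow.

**Finite models.** Let the designated state be a halting state, equipped with loops that leave the counters unchanged. If it is unreachable, the formula has no model. Otherwise, there is a recurring run that is constant from some level $n_0$ on, with counters below $n_0$. In the tree above, the subtree of a node is then determined by its label, by $\min(\text{level},n_0+1)$ and, for tokens, by $\min(\text{value},n_0)$. So the tree is the unfolding of a finite structure. This proves $\Sigma^0_1$-hardness, for finite structures and for OCAs.

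**Upper bounds.** Membership in $\Sigma^0_1$ follows by enumerating systems and model checking them [1, 3]. For $\Sigma^1_1$, guess a finitely branching tree, its degree function, and the truth values of all subformulas. Correctness of these values is an arithmetical condition, because by König's lemma the operator $AU$, too, has a finite witness. ∎

## 5 Satisfiability of the CTL+UA Fragment

The reduction above needs negated $UE$. We now show that this is the only obstacle.

**Theorem 4.**

1. *Satisfiability is Tower-complete for CTL+UA, and for CTL\*+Sync$^+$.*
2. *If a formula $\theta$ of CTL+Sync$^+$ has a finitely branching model, then it has a model with at most $\mathrm{tow}(O(|\theta|))$ states. Hence satisfiability over finite structures, over OCAs and over finitely branching structures coincide. This problem is Tower-complete for CTL+UA and for CTL+Sync$^+$.*

The two parts concern different problems. For example, $\neg(\mathtt{true}\,UA\,\neg p)\wedge AF\,AG\,\neg p$ holds in a tree whose root has, for each $k$, a separate branch with $p$ at level $k$ only. By König's lemma, it has no finitely branching model.

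We derive the theorem from two propositions.

**Proposition 5.** *Given $\theta$ in CTL\*+Sync$^+$, one can compute in elementary time a deadline automaton of height $O(|\theta|)$ whose language is nonempty iff $\theta$ is satisfiable.*

*If $\theta$ is in CTL+Sync$^+$, one can also compute, within the same bounds, a deadline automaton $\mathcal D_{\rm fin}$ over $\{0,1\}$ with the following properties.*

- *(a) If $\theta$ has a finitely branching model, then $\mathcal D_{\rm fin}$ accepts a word with infinitely many 1s.*
- *(b) If $\mathcal D_{\rm fin}$ accepts a word in which any $G$ consecutive letters include a 1, then $\theta$ has a finite model of size elementary in $|\theta|$ and $G$.*

**Proposition 6.** *Satisfiability of CTL+UA$^+$ is Tower-hard. This holds already for a family of formulas in which $UA$ has propositional arguments, and each of which is either unsatisfiable or has a finite model of out-degree at most 4.*

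*Proof of Theorem 4.* Proposition 6 gives all the lower bounds. The upper bound in part 1 follows from Proposition 5 and Theorem 1.

For part 2, use Theorem 1 to build a Büchi automaton, of size $\mathrm{tow}(O(|\theta|))$, for the words with infinitely many 1s that $\mathcal D_{\rm fin}$ accepts. If $\theta$ has a finitely branching model, this automaton is nonempty by (a). If it is nonempty, it accepts a word $xy^\omega$ with $G=|xy|\le\mathrm{tow}(O(|\theta|))$. Since $y$ contains a 1, (b) gives a finite model of the stated size. So an emptiness test decides the problem. ∎

The size of the smallest finite model has no elementary bound, as otherwise guessing and checking a model would contradict Proposition 6.

### 5.1 A Normal Form

A *specification* $\mathcal S$ consists of:

- a finite set $Q$ of labels, and a set $Q_0\subseteq Q$ of initial labels;
- for each label $q$, a family $\delta(q)$ of nonempty subsets of $Q$;
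- a set $\mathit{Acc}\subseteq Q^\omega$, given by a deterministic parity automaton;
- *universal constraints* $P_i\Rightarrow\Phi_i\,UA\,\Psi_i$, for $i\in[1..m]$;
- *existential constraints* $P\Rightarrow\chi$, where $\chi$ is $\neg(\Phi\,UA\,\Psi)$, $\Phi\,UE\,\Psi$ or $E\,\Phi\,U\,\Psi$.

Here $P,\Phi,\Psi$ and their indexed versions are subsets of $Q$, read as propositions.

A *model* of $\mathcal S$ is a structure with one label at each state, subject to four conditions. The initial label is in $Q_0$. The set of labels of the successors of a $q$-state is in $\delta(q)$. The labels along each path from the initial state form a word in $\mathit{Acc}$. Every constraint holds, as an implication, at every state.

We call $\mathcal S$ *Büchi* if $\mathit{Acc}$ requires each of some sets $F_1,\dots,F_r\subseteq Q$ to be visited infinitely often.

**Lemma 7.** *Given $\theta$ in CTL\*+Sync$^+$, one can compute in elementary time a specification with $m\le|\theta|$ that has a model iff $\theta$ does. If $\theta$ is in CTL+Sync$^+$, the specification is Büchi, and its models have the same underlying graphs as those of $\theta$.*

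The proof is routine and is given in the appendix.

### 5.2 The Satisfiability Game

**Intuition for the game.** The players walk down one path of a model that Prover claims to have. A universal constraint needs only one deadline at a time. While this deadline is running, it is a witness for the current node as well, so no new one is needed.

Existential constraints have no such property. However, each of them only asks for certain paths to exist, and a node may have a separate child for each such path. So Refuter may pursue one request at a time, and abandon it at will.

**Goals.** A *goal* for an existential constraint $P\Rightarrow\chi$, posed at time $n$, is a condition on the labels $q_n,\dots,q_k$. The players choose its parameters.

| $\chi$ | Parameters | The goal is met if |
|---|---|---|
| $\neg(\Phi\,UA\,\Psi)$ | Refuter picks $k\ge n$ | $q_k\notin\Psi$, or $q_j\notin\Phi$ for some $j\in[n..k)$ |
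| $\Phi\,UE\,\Psi$ | Prover picks $k\ge n$, then Refuter picks $j\ge n$ | $q_k\in\Psi$, and $q_j\in\Phi$ if $j<k$ |
| $E\,\Phi\,U\,\Psi$ | Prover picks $k\ge n$ | $q_k\in\Psi$, and $q_j\in\Phi$ for all $j\in[n..k)$ |

By the semantics, a state satisfies $\chi$ iff Prover can choose her parameter, if she has one, so that for every choice of Refuter some path from that state meets the goal.

**The game $\mathcal G$.** Prover picks $q_0\in Q_0$. Round $n$ starts with a label $q_n$, with deadlines $u_i\ge n$ for some of the indices $i\in[1..m]$, and with at most one pending goal. Initially there are no deadlines and no goal. A round has five steps.

1. For each $i$, do the following in order. If $u_i=n$, then Prover loses unless $q_n\in\Psi_i$, and $u_i$ is discarded. If $u_i$ is undefined and $q_n\in P_i\setminus\Psi_i$, then Prover picks $u_i>n$. If $u_i$ is defined, then Prover loses unless $q_n\in\Phi_i$.
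2. Prover picks $R\in\delta(q_n)$.
3. Refuter keeps or drops the pending goal, if there is one. If none remains, he may pose a new goal for an existential constraint with $q_n\in P$.
4. If the pending goal has $k=n$, then Prover loses unless it is met, and the goal is removed.
5. The label $q_{n+1}\in R$ is picked by Prover if a goal is pending, and by Refuter otherwise.

Prover wins an infinite play if $q_0q_1\cdots\in\mathit{Acc}$.

**Lemma 8.** *$\mathcal S$ has a model iff Prover wins $\mathcal G$.*

*Proof.* Given a model, Prover follows a path $x_0x_1\cdots$ in it whose labels are $q_0q_1\cdots$. In step 1 she sets $u_i$ to $n$ plus the least witness at $x_n$. In step 2 she picks the set of labels of the successors of $x_n$. When a goal is posed, she fixes a path that meets it, and follows this path while the goal is pending. Otherwise she moves to any successor with the label that Refuter picked. Whenever $u_i$ is defined, $u_i-n$ is a witness at $x_n$, so she passes every check. She wins because the play follows a path of the model.

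Conversely, fix a winning strategy. Its *strategy tree* has as nodes the histories that are consistent with it and end at the start of a round. The children of a node are its extensions by one round, and its label is the current $q_n$. We show that this tree is a model.

The outcome of steps 1 and 2 is determined by the node. Refuter may drop the goal and pick any label in $R$, so the labels of the children form exactly the set $R$. Every path is a play won by Prover, and so lies in $\mathit{Acc}$.

Consider a node at level $n$ with label in $P_i$. If the label is in $\Psi_i$, then 0 is a witness. Otherwise $u_i$ is defined after step 1. It stays unchanged on all branches until time $u_i$, so the checks of step 1 make $u_i-n$ a witness.

Finally, consider a node with label in $P$, for an existential constraint $P\Rightarrow\chi$. Refuter can pose the goal there, with any choice of his parameter, and keep it until time $k$. This yields a path of the tree that meets the goal. So the node satisfies $\chi$. ∎

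### 5.3 Checkpoints and Finite Models

The strategy tree may branch infinitely, since Prover's later deadlines may grow with the times named by Refuter. To prevent this, we pace her by an input word. The idea resembles the alternating-colour technique of [12].

Let $\mathcal S$ be Büchi and let $\beta\in\{0,1\}^\omega$. Call $n$ a *checkpoint* if $\beta(n)=1$. The game $\mathcal G_\beta$ is $\mathcal G$ with two more rules, and Prover loses if either is violated.

- **(C1)** If she picks $u_i$ in round $n$, then $[n..u_i)$ contains at most one checkpoint.
- **(C2)** For consecutive checkpoints $c<c'$, each $F_j$ contains one of $q_c,\dots,q_{c'-1}$.

**Lemma 9.** *If $\mathcal S$ has a finitely branching model, then Prover wins $\mathcal G_\beta$ for some $\beta$ with infinitely many checkpoints.*

*Proof.* Let $c_0=0$. Given $c_\ell$, choose $c_{\ell+1}>c_\ell$ so large that the following hold.

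- We have $n+k\le c_{\ell+1}$ whenever $n\le c_\ell$ and $k$ is the least witness of some $\Phi_i\,UA\,\Psi_i$ at a state reachable in $n$ steps. There are finitely many such pairs $(n,k)$.
- Every path from the initial state visits each $F_j$ during $[c_\ell..c_{\ell+1})$. This can be achieved by König's lemma.

Take the $c_\ell$ as the checkpoints, and use the strategy of Lemma 8. The second item gives (C2). If Prover picks $u_i$ in round $n$, and $\ell$ is least with $n\le c_\ell$, then $u_i\le c_{\ell+1}$. So $c_\ell$ is the only possible checkpoint in $[n..u_i)$, which gives (C1). ∎

**Lemma 10.** *Suppose that Prover wins $\mathcal G_\beta$, and that any $G$ consecutive times include a checkpoint. Then $\mathcal S$ has a model with at most $|Q|\,2^{|Q|}(2G+1)^{m+r}$ states.*

*Proof.* As in Lemma 8, the strategy tree is a model. Define the *key* of a node at level $n$ to consist of:

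- its label and the set $R$ picked there;
- the remaining time $u_i-n$ after step 1, for each $i$ for which $u_i$ is defined;
- for each $j$, the number of steps since the last visit to $F_j$, or since the root if there was none.

Any $2G$ consecutive times include two checkpoints. By (C1) and (C2), all numbers in a key are therefore at most $2G$, and the number of keys is within the stated bound.

Let the keys be the states, with an edge from the key of each node to the keys of its children. We check that this is a model.

The successors of a key carry exactly the labels in its set $R$. Along each edge, the counter for $F_j$ increases unless $F_j$ is visited. As it is bounded, all paths lie in $\mathit{Acc}$.

A key with a label in $P_i\setminus\Psi_i$ has a remaining time for $i$. A key with remaining time $t$ has a label in $\Phi_i$. All its successors have remaining time $t-1$ if $t>1$, and have labels in $\Psi_i$ if $t=1$. So the universal constraints hold.

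The existential constraints hold because every path of the tree maps to a path of keys with the same labels. ∎

### 5.4 Proof of Proposition 5

We implement $\mathcal G$ and $\mathcal G_\beta$ by deadline automata. A state stores:

- the current step of the round, the label and the set $R$;
- the state of the automaton for $\mathit{Acc}$, which also supplies the priority;
- the type of the pending goal, and one bit for its progress;
- for $\mathcal G_\beta$, the finitely many bits needed to monitor (C1) and (C2);
- the role of each stack entry.

Each round ends with one tick, and the set $E$ reports which deadlines have arrived. The deadlines $u_i$ are pushed with tag 0. The parameters $k$ and $j$ of a goal are pushed with tags 1 and 2, respectively. A parameter equal to the current time is recorded in the state instead.

When a goal is dropped or removed, its entries stay on the stack as *garbage*, and their expiry is ignored. Before the parameters of a new goal are pushed, all entries above the last tag 0 are popped, or all entries if there is no tag 0. These are all garbage. Hence pushes keep the shape reduced.

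The entries of the pending goal are never covered. Indeed, the only later entry with a nonzero tag is the goal's own $j$, whose tag 2 does not cover the tag 1 of $k$. So reduction removes only garbage, which has no effect on the game.

There are at most $m$ entries with tag 0, so by (F1) the height is at most $3m+2$. The number of states is elementary in $|\theta|$. The first claim of the proposition now follows from Lemmas 7 and 8. Claims (a) and (b) follow from Lemmas 7, 9 and 10. ∎

### 5.5 Proof of Proposition 6

Jančar, Osička and Sawa [9] showed that a countdown game with steps of length about $L$ can evaluate the computation table of a Turing machine with rows of length $L$. The operator $UA$ lets one such game act as a single long step of another. We nest this construction, in the manner of Stockmeyer's yardsticks [19].

**Countdown systems.** A *countdown system* has finitely many variables, each with a rank in $[0..K]$. Each rank $k$ has a special variable $\mathit{end}_k$. Every other variable has a finite set of *rules*.

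A rule for a variable of rank $k$ is a set of one to four *terms*. A term is either $Y$ or $S;Y$, where $Y$ has rank $k$ and $S$ has rank $k-1$. Variables and terms denote sets of natural numbers:

- $[\![\mathit{end}_k]\!]=\{0\}$.
- $[\![S;Y]\!]=\{s+1+y\mid s\in[\![S]\!],\ y\in[\![Y]\!]\}$.
- For any other variable $X$, we have $t\in[\![X]\!]$ iff $t\geq 1$ and $t-1$ belongs to all the terms of some rule of $X$.

This is a definition by induction on the rank and on $t$. Proposition 6 follows from the next two lemmas.

**Lemma 11.** *Given a countdown system and a variable $X_0$ of rank $K$, one can compute in elementary time a CTL+UA$^+$ formula, in which $UA$ has propositional arguments, with the following properties. If $[\![X_0]\!]=\emptyset$, it is unsatisfiable. Otherwise it has a finite model of out-degree at most 4.*

*Proof.* The labels are *call stacks*: nonempty words of variables whose ranks are $K,K-1,\dots,k$, for some $k$. The last variable is the *top*. A CTL formula states that every node has exactly one label, that the root has label $X_0$, and the following.

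- If a node has label $wX$ and $X$ is not special, then there is a rule of $X$ such that the labels of its children are exactly $wY$ for the terms $Y$, and $wYS$ for the terms $S;Y$, of that rule.
- If a node has label $w\,\mathit{end}_k$ with $k<K$, then all its children have label $w$. The label $\mathit{end}_K$ repeats forever.

Let $\mathit{top}_k$ say that the top has rank $k$, and let $\mathit{done}_k$ say that the top is $\mathit{end}_k$. For every $k$ we add
$$AG\big(\mathit{top}_k\to(\neg\mathit{done}_k)\,UA\,\mathit{done}_k\big).$$

In a model, a node whose top $X$ has rank $k$ thus has a unique witness $t$: all paths first reach $\mathit{done}_k$ after exactly $t$ steps. We show that $t\in[\![X]\!]$, by induction on $k$ and $t$.

If $t=0$, then $X=\mathit{end}_k$. Otherwise, consider the rule used at the node. A child $wY$ has witness $t-1$, so $t-1\in[\![Y]\!]$. A child $wYS$ has its own witness $s\in[\![S]\!]$, for rank $k-1$. After $s+1$ steps, without meeting $\mathit{done}_k$ earlier, it reaches a node labelled $wY$. The witness of that node is $y=t-2-s$. So $y\in[\![Y]\!]$, and $t-1\in[\![S;Y]\!]$. Hence $t\in[\![X]\!]$, and in particular $[\![X_0]\!]\ne\emptyset$.

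Conversely, let $t_0\in[\![X_0]\!]$. As states, take the call stacks in which each variable $X$ is annotated by a number in $[\![X]\!]\cap[0..t_0]$, starting from $(X_0,t_0)$. At a top $(X,t)$ with $t>0$, apply a rule that shows $t\in[\![X]\!]$. A term $Y$ gives the child ending in $(Y,t-1)$. A term $S;Y$ gives a child ending in $(Y,y)(S,s)$, where $s+1+y=t-1$. Special tops are handled as the formula prescribes. By the same induction, the annotation of the top is a witness for its rank. This gives the required finite model. ∎

**Lemma 12.** *Deciding whether $[\![X_0]\!]\neq\emptyset$ is Tower-hard.*

*Proof.* Suppose that rank $k-1$ has variables $\mathit{Eq}$ and $\mathit{Le}$ that denote $\{e\}$ and $[1..e]$, for some $e\ge1$. At rank 0 this holds with $e=1$, by giving both variables the single rule $\{\mathit{end}_0\}$.

Let $M$ be a deterministic Turing machine whose initial state $p_0$ is not halting. Run it on $e$ blank cells between endmarkers $\vdash$ and $\dashv$, which it never crosses. Write its configurations as one word
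$$c(1)\,c(2)\cdots=\#\,C_0\,\#\,C_1\,\#\cdots,$$
cut after the first symbol that contains a halting state, if there is one. Let $L=e+3$. The first $L+1$ symbols are $\#$, $(p_0,\vdash)$, $e$ blanks, $\dashv$ and $\#$. As usual, there is a function $f$, depending only on $M$, such that
$$c(t)=f\big(c(t-L-1),\,c(t-L),\,c(t-L+1)\big)\qquad\text{for }t\ge L+2 .$$

We define variables $X_a$ of rank $k$ with $[\![X_a]\!]=\{t\mid c(t)=a\}$. Write $\mathit{end}$ for $\mathit{end}_k$. For a variable $Y$, let $Y^+$ be a variable with the single rule $\{Y\}$, so that it denotes $[\![Y]\!]+1$. The first $L+1$ positions are produced by these rules.

| Symbol | Rule | Positions |
|---|---|---|
| $\#$ | $\{\mathit{end}\}$ | $1$ |
| $(p_0,\vdash)$ | $\{\mathit{end}^+\}$ | $2$ |
| blank | $\{\mathit{Le};\mathit{end}\}$ | $[3..e+2]$ |
| $\dashv$ | $\{\mathit{Eq};\mathit{end}^+\}$ | $e+3$ |
| $\#$ | $\{\mathit{Eq};\mathit{end}^{++}\}$ | $e+4$ |

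In addition, whenever $f(x,y,z)=a$ and $b$ is a symbol without a halting state, $X_a$ gets the rule
$$\{\,X_b,\quad \mathit{Eq};X_x^{++},\quad \mathit{Eq};X_y^{+},\quad \mathit{Eq};X_z\,\}.$$
This rule produces $t$ iff $t-1$, $t-L-1$, $t-L$ and $t-L+1$ lie in $[\![X_b]\!]$, $[\![X_x]\!]$, $[\![X_y]\!]$ and $[\![X_z]\!]$, respectively. No $[\![X_x]\!]$ contains 0, so it applies only to $t\ge L+2$. Induction on $t$ now shows that each $X_a$ denotes the intended set.

For $0<k<K$, let $M$ be a fixed binary counter, which halts after at least $2^e$ steps. The word $c$ then has some finite length $e'\ge2^e$. Let the new $\mathit{Eq}$ have all the rules of the $X_a$ with $a$ halting, and let the new $\mathit{Le}$ have all the rules of all the $X_a$. They denote $\{e'\}$ and $[1..e']$. Thus rank $K-1$ provides a value $e\ge\mathrm{tow}(K-1)$.

Finally, take a language decided in space $\mathrm{tow}(g(n))$, with $g$ elementary and $g(n)\ge n$, and an input $w$. Let $K=g(|w|)+1$. At rank $K$, let $M$ write $w$ and run the decider. Give $X_0$ all the rules of the $X_a$ with $a$ accepting. Then $[\![X_0]\!]\ne\emptyset$ iff $w$ is in the language. ∎

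**Remark (what remains open).** We do not know whether finite satisfiability is decidable for CTL\*+UA, since Lemma 9 uses the Büchi condition. We also do not determine the exact degree of satisfiability for full CTL+Sync over infinitely branching structures.

## 6 Synthesis

Split the propositions into inputs $I$ and outputs $O$. An *implementation* is a function $f:(2^I)^*\to2^O$. Its computation tree has nodes $(2^I)^*$, and a node $x$ is labelled by $f(x)$ together with the last letter of $x$, if any. The *synthesis problem* asks whether some implementation satisfies a given formula.

In this setting a node can no longer have a separate child for every goal. This does not affect universal constraints, but it lets existential constraints count.

**Theorem 13.** *Synthesis is Tower-complete for CTL+UA$^+$ and for CTL\*+UA$^+$, and in these logics every formula that has an implementation has a finite-state one. Synthesis is undecidable for CTL+UA.*

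*Proof.* **The positive fragment.** The first step in the proof of Lemma 7 replaces the formula by a CTL\* formula $\alpha$ and constraints on fresh propositions, which we treat as outputs. As $UA$ occurs only positively, only universal constraints are needed. Compute, in elementary time, a nondeterministic parity tree automaton that accepts the computation trees of implementations satisfying $\alpha$ [13, 15].

Play $\mathcal G$ without goals, with labels that consist of an automaton state and a valuation. In step 2, Prover picks a transition, and with it a label for each input letter. In step 5, Refuter picks the input letter. As in Lemma 8, Prover wins iff some implementation has an accepting run and satisfies the constraints. Section 5.4 and Theorem 1 give the upper bound.

Suppose that there is an implementation. Its tree is finitely branching, so the first item in the proof of Lemma 9 gives a word $\beta$, with infinitely many checkpoints, on which Prover wins under rule (C1) alone. By Theorem 1, some such $\beta$ is ultimately periodic. So Prover wins while keeping all remaining times below a fixed bound. With this bound the game is a finite parity game, and a positional winning strategy is a finite-state implementation.

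For the lower bound, take the formulas of Proposition 6, regard their propositions as outputs, and add two inputs. A model of out-degree at most 4 gives an implementation, by mapping the four input letters onto the successors of each state.

**Undecidability.** A *lossy counter machine* has transitions that increment a counter, decrement it, or test it for zero. After each transition, the counters may decrease arbitrarily. It is undecidable whether such a machine has a run, from its initial state and zero counters, that visits a designated state infinitely often [14, 18].

We use one input proposition, and write the input letters as 0 and 1. A CTL formula states the following.

- The proposition $\mathit{spine}$ holds exactly at the nodes $0^n$. Each of these carries one transition, and no other node carries any. These transitions form a path from the initial state that visits the designated state infinitely often. We write $\mathit{inc}_c$, $\mathit{dec}_c$ and $\mathit{zero}_c$ for their types.
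- The proposition $\mathit{tok}_c$ may hold at $0^n1$ only if $\mathit{inc}_c$ holds at $0^n$. For $x$ off the spine, it may hold at $x0$ only if it holds at $x$. It holds nowhere else.

Let $v_c(n)$ be the number of $\mathit{tok}_c$-nodes at level $n$. Then $v_c(0)=0$, and $v_c$ grows only at increments of $c$, by at most 1. For each counter $c$ we add
$$\neg\Big(\mathtt{true}\ UA\ \neg\big((\mathit{spine}\wedge\neg\mathit{dec}_c)\vee(\mathit{tok}_c\wedge AX\neg\mathit{tok}_c)\big)\Big),$$
$$AG\Big((\mathit{inc}_c\wedge EF\,\mathit{zero}_c)\to(\neg\mathit{zero}_c)\ UA\ \big(\neg\mathit{tok}_c\wedge(\mathit{spine}\to\mathit{zero}_c)\big)\Big).$$

The first formula says that some token ends at every level $n$ that decrements $c$. That is, $v_c(n+1)\le v_c(n)-1$. In the second formula, the witness must be the distance to the next zero test of $c$. So every token is gone by the first zero test after its creation, and $v_c(n)=0$ at all zero tests of $c$. Hence the numbers $v_c(n)$ form a lossy run of the required kind.

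Conversely, given such a run, keep at each level as many tokens as the counter's value. The resulting implementation satisfies all the conjuncts. ∎

## A Appendix – Omitted Proofs

### A.1 Proof of Lemma 7

**Separating the Sync operators.** For each subformula $\chi=\varphi\,O\,\psi$ with $O\in\{UA,UE\}$, take fresh propositions $p_\chi,a_\chi,b_\chi$. For a formula $\xi$, let $\xi'$ be obtained by replacing each maximal Sync subformula $\chi$ by $p_\chi$. Define the Sync-free formula
$$\alpha=\theta'\wedge\bigwedge_{\chi=\varphi O\psi}AG\big((a_\chi\leftrightarrow\varphi')\wedge(b_\chi\leftrightarrow\psi')\big).$$
If $\chi$ occurs positively, add the constraint $p_\chi\Rightarrow a_\chi\,O\,b_\chi$. If it occurs negatively, in which case $O=UA$, add $\neg p_\chi\Rightarrow\neg(a_\chi\,UA\,b_\chi)$.

A model of $\theta$ satisfies $\alpha$ and the constraints when $p_\chi,a_\chi,b_\chi$ are given the truth values of $\chi,\varphi,\psi$. Conversely, suppose that $\alpha$ and the constraints hold. All operators except negation are monotone. So by structural induction, $\xi'$ implies $\xi$ for positive occurrences $\xi$, and $\xi$ implies $\xi'$ for negative ones. Hence $\theta$ holds.

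It remains to replace $\alpha$ by $Q$, $Q_0$, $\delta$ and $\mathit{Acc}$.

**The case of CTL.** Let $Q$ consist of the sets of subformulas of $\alpha$ that respect the Boolean connectives, and let $Q_0$ consist of those containing $\alpha$. A nonempty set $R$ belongs to $\delta(q)$ iff the following hold for the subformulas of $\alpha$.

- $EX\varphi\in q$ iff some member of $R$ contains $\varphi$.
- $E\varphi U\psi\in q$ iff $\psi\in q$, or $\varphi\in q$ and some member of $R$ contains $E\varphi U\psi$.
- $A\varphi U\psi\in q$ iff $\psi\in q$, or $\varphi\in q$ and every member of $R$ contains $A\varphi U\psi$.

Write $\langle\xi\rangle$ for the set of labels that contain $\xi$. For each subformula $E\varphi U\psi$, add the existential constraint $\langle E\varphi U\psi\rangle\Rightarrow E\langle\varphi\rangle U\langle\psi\rangle$. For each subformula $A\varphi U\psi$, add the Büchi set $(Q\setminus\langle A\varphi U\psi\rangle)\cup\langle\psi\rangle$.

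Labelling each state of a model of $\alpha$ by its true subformulas meets these conditions. Conversely, if they are met, then membership in the label coincides with truth, by induction on subformulas. Indeed, the states whose label contains an Until formula form a fixed point of its expansion. They therefore include the least fixed point, which is the set of states satisfying it. The added constraint or Büchi set gives the opposite inclusion. Neither direction changes the graph.

**The case of CTL\*.** Translate $\alpha$ to the modal μ-calculus [4], and then to a μ-automaton [10]. Both steps are elementary. Pairing automaton states with valuations yields $Q$, $Q_0$, $\delta$, and a priority and a valuation for each label, with the following property. A structure satisfies $\alpha$ iff it is bisimilar to a $Q$-labelled structure that obeys $Q_0$ and $\delta$, and all of whose paths satisfy the parity condition. We take this parity condition as $\mathit{Acc}$. The Sync constraints are invariant under bisimulation, so the resulting specification has a model iff $\theta$ does. ∎
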